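\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{chunk}[theorem]{\hspace*{-1.065ex}\bf}

\numberwithin{equation}{theorem}

\newcommand{\lra}{\longrightarrow}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ul}{\underline}
\newcommand{\RG}{\mathsf{R}\Gamma}
\newcommand{\lotimes}{\otimes^{\mathsf{L}}}
\newcommand{\tf}[2]{{\boldsymbol\bot}_{#1}{#2}}
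\newcommand{\tp}[2]{{\boldsymbol\top}_{\hskip-2pt #1}{#2}}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Uniform exponents for torsion in tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Vasconcelos, and later Celikbas, Iyengar, Piepmeyer and Wiegand, asked whether a local domain $R$ admits an exponent beyond which all tensor powers of all non-free modules have torsion. We consider excellent local domains of dimension $d$ that have a resolution of singularities and a singular locus of dimension at most one. We prove that such an exponent exists for the modules of depth at least $d-1$. This covers all reflexive modules over excellent normal domains of dimension three. We also prove that a module is free once a number of its tensor powers, bounded in terms of $R$, satisfy Serre's condition $(S_{\lceil d/2\rceil})$. The proofs combine a deformation argument, valid over every local domain, with a theorem of Brian\c{c}on--Skoda type for complexes.
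\end{abstract}

\maketitle

\section{Introduction}

Auslander \cite[Theorem 3.2]{Au} and Lichtenbaum \cite[Corollary 3]{Li} proved that a finitely generated module $M$ over a regular local ring $R$ of dimension $d\ge1$ is free when $\otimes^d_RM$ is torsion-free. Over a singular domain a larger exponent may be needed; see \cite[4.7]{HW1}. Celikbas, Iyengar, Piepmeyer and Wiegand \cite[Theorem 2.10]{CIPW} showed that any exponent greater than the rank of $M$ will do. They asked in \cite[Question 2.12]{CIPW} whether the dependence on $M$ can be removed: given a local domain $R$, is there an integer $b$ such that $\otimes^n_RM$ has nonzero torsion whenever $M$ is not free and $n\ge b$? Vasconcelos \cite[\S8]{Va} had raised essentially the same question. The closest earlier results rest on homological finiteness. Huneke and Wiegand \cite[Proposition 3.1]{HW2} treat reflexive tensor powers over hypersurfaces, and Asgharzadeh \cite[\S4]{As} treats certain modules of finite projective dimension, among them the reflexive ones over three-dimensional Cohen--Macaulay rings.

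Our main results, proved in Section~\ref{sec:depth}, need no hypothesis of this kind, and the ring need not be Cohen--Macaulay. Let $R$ be an excellent local domain of dimension $d$ whose singular locus has dimension at most one. Assume that $R$ has a resolution of singularities, as it does when $R\supseteq\mathbb Q$ or $d\le3$. We show that there is an integer $b$, depending only on $R$, with the following properties:
\begin{enumerate}
\item If $M$ is not free and $\depth M\ge d-1$, then $(\otimes^n_RM)\otimes_RN$ has nonzero torsion for every $n\ge b$ and every $N\ne0$ (Theorem~\ref{thm:main}).
\item If $\otimes^n_RM$ satisfies Serre's condition $(S_{\lceil d/2\rceil})$ for $n=1,\dots,b$, then $M$ is free (Corollary~\ref{cor:serre}).
\end{enumerate}
By (1), the question has a positive answer for reflexive modules over every excellent normal local domain of dimension three, and for all modules over excellent local domains of smaller dimension. By (2), reflexivity of the first $b$ tensor powers detects freeness when $R$ is normal and $d\le4$. We do not settle the question in full. For excellent rings, the first case left open is that of modules of depth one in dimension three.

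The proofs examine the torsion that $M$ acquires over the discrete valuation rings between $R$ and its quotient field. In Section~\ref{sec:deform} we show that Auslander's exponent $d$ is valid, over any local domain, as soon as one of these valuation rings detects a class in $\Ext^1_R(M,R)$. Section~\ref{sec:bounded} deals with the opposite situation, in which all of this torsion is killed by a fixed power of the ideal of the singular locus. There we construct a minimal generator of a bounded tensor power that is itself a torsion element. Section~\ref{sec:depth} shows that the modules in (1) and (2) fall under one of these two cases.

In what follows $(R,\fm)$ denotes a commutative Noetherian local domain of dimension $d\ge1$ with quotient field $Q$, and $M$ and $N$ denote finitely generated $R$-modules.

\section{Deforming a presentation}
\label{sec:deform}

This section requires no further hypothesis on $R$.

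\begin{notation}
For a module $L$ over a domain $A$, we write $\tp AL$ for the torsion submodule and $\tf AL$ for $L/\tp AL$. A \emph{DVR over $R$} is a discrete valuation ring $V$ with $R\subseteq V\subsetneq Q$. There is always one that dominates $R$. For $x\in N$, the image of $x$ in the free $V$-module $\tf V{(N\otimes_RV)}$ is denoted by $x_V$.
\end{notation}

\begin{chunk}\label{recall}
\textbf{Known facts.} For elements $\ul m=m_1,\dots,m_q$ of $M$, put
\[
\tau(\ul m)=\sum_{\sigma\in S_q}\mathrm{sign}(\sigma)\,
m_{\sigma(1)}\otimes\dots\otimes m_{\sigma(q)}\in\otimes^q_RM\,.
\]
We use four results from \cite{CIPW}, where they are Proposition 2.2, Lemma 2.9, Lemma 2.6 and Theorem 2.10, respectively.
\begin{enumerate}[\quad\rm(1)]
\item If $a_1m_1+\dots+a_qm_q=0$, then each $a_i$ annihilates $\tau(\ul m)$.
\item If $\ul m$ is part of a minimal generating set of $M$, then $\tau(\ul m)\notin\fm(\otimes^q_RM)$.
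\item Let $L$ be the cokernel of a map $A\to A^q$ whose entries form a regular sequence in a local ring $A$. Then $\otimes^n_AL$ has projective dimension $n$ for $1\le n\le q$.
\item If $M$ is not free, $N\ne0$ and $n>\rank M$, then $(\otimes^n_RM)\otimes_RN$ has nonzero torsion.
\end{enumerate}
\end{chunk}

The next lemma is a flatness criterion of a familiar kind.

\begin{lemma}\label{lem:rank}
Let $\ul t=t_1,\dots,t_m$ be indeterminates, set $S=R[\ul t]_{(\fm,\ul t)}$, and let $L$ be a nonzero finitely generated $S$-module. If the $R$-module $L/(\ul t)L$ is torsion-free and its rank equals $\rank_SL$, then $\depth_SL\ge m+1$.
\end{lemma}

\begin{proof}
Set $S_i=S/(t_1,\dots,t_i)$ and $L_i=L\otimes_SS_i$. The numbers $\rank_{S_i}L_i$ do not decrease with $i$, so they are all equal. We prove by descending induction that $L_i$ is torsion-free over $S_i$. Assume this for some $i\ge1$, and let $T$ be the torsion submodule of $L_{i-1}$. Since $t_i$ is a non-zerodivisor on $L'=L_{i-1}/T$, the sequence
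\[
0\lra T/t_iT\lra L_i\lra L'/t_iL'\lra0
\]
is exact. The rank of its last term is at least $\rank L'=\rank L_i$. Thus $T/t_iT$ is a torsion submodule of $L_i$, so it is zero, and $T=0$ by Nakayama's lemma.

It follows that $\ul t$ is $L$-regular. Finally, $L_m$ has positive depth because $d\ge1$.
\end{proof}

\begin{theorem}\label{thm:deform}
Assume that the natural map $\Ext^1_R(M,R)\to\Ext^1_R(M,V)$ is nonzero for some DVR $V$ over $R$. Then $(\otimes^n_RM)\otimes_RN$ has nonzero torsion for every $n\ge d$ and every $N\ne0$.
\end{theorem}

\begin{proof}
Suppose that $(\otimes^n_RM)\otimes_RN$ is torsion-free, with $n\ge1$; we prove that $n<d$. This module is nonzero, so $N$ has positive rank. Localizing at the center of $V$ preserves the hypotheses and does not increase $d$, so we may assume that $V$ dominates $R$. Set $r=\rank M$. As $M$ is not free, \ref{recall}(4) gives $n\le r$.

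Write $M=R^m/K$. By hypothesis there is a linear map $\xi\colon K\to R$ that does not extend to a map $R^m\to V$. Extend $\xi$ to the subspace $QK$ of $Q^m$. The submodule $QK\cap V^m$ is a direct summand of $V^m$, so it must contain an element $w$ with $\xi(w)\notin V$. The vector $u=w/\xi(w)$ then satisfies
\[
u\in QK\,,\qquad \xi(u)=1\,,\qquad u_1,\dots,u_m\in\fm_V\,.
\]

Set $P=R[t_1,\dots,t_m]$, let $t$ be the vector $(t_1,\dots,t_m)$ in $P^m$, and define
\[
M'=P^m\big/\big\langle\, z-\xi(z)\,t \mid z\in K\,\big\rangle\,.
\]
Then $M'/(\ul t)M'=M$. Let $H$ be the kernel of $\xi\colon QK\to Q$, so that $QK=H\oplus Qu$. Over $Q[\ul t]$ the relations of $M'$ are generated by $H$ and $u-t$. Since $Q^m/H$ has dimension $r+1$, we get
\begin{equation}\label{eq:generic}
M'\otimes_RQ\cong\coker\big(Q[\ul t]\lra Q[\ul t]^{\,r+1}\big)\,,
\end{equation}
where the entries of the map are linearly independent linear forms in the elements $t_i-u_i$. In particular, $M'$ has rank $r$.

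Set $S=P_{(\fm,\ul t)}$ and $L=S\otimes_P(\otimes^n_PM')\otimes_RN$. Both $L$ and $L/(\ul t)L=(\otimes^n_RM)\otimes_RN$ have rank $r^n\rank N$. Lemma~\ref{lem:rank} yields $\depth_SL\ge m+1$.

Since $V$ dominates $R$ and each $u_i$ is in $\fm_V$, there is a homomorphism of $R$-algebras $S\to V$ with $t_i\mapsto u_i$. Let $\fp$ be its kernel. Then $S_\fp$ is the localization of $Q[\ul t]$ at $(t_1-u_1,\dots,t_m-u_m)$, a regular local ring of dimension $m$. As $\dim S=d+m$, we have $\dim S/\fp\le d$. By \eqref{eq:generic} and \ref{recall}(3), the module $L_\fp$ has projective dimension $n$, and hence depth $m-n$. The standard inequality for depth under localization now gives
\[
m+1\le\depth_SL\le\depth_{S_\fp}L_\fp+\dim S/\fp\le m-n+d\,.
\]
Thus $n<d$.
\end{proof}

The exponent in Theorem~\ref{thm:deform} cannot be lowered. Indeed, let $R$ be Cohen--Macaulay and let $M$ be the cokernel of the map $R\to R^d$ given by a system of parameters. Every DVR dominating $R$ satisfies the hypothesis, and $\otimes^{d-1}_RM$ is torsion-free by \cite[Theorem 2.8]{CIPW}.

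\section{Torsion among the minimal generators}
\label{sec:bounded}

We now fix the class of rings used in the rest of the paper.

\begin{chunk}\label{setup}
\textbf{Hypotheses on the ring.} We assume that
\begin{enumerate}[\quad\rm(1)]
\item $R$ is excellent;
\item the singular locus of $R$ has dimension at most one;
\item there is a proper birational morphism $Z\to\Spec R$, with $Z$ regular, that is an isomorphism over the regular locus.
\end{enumerate}
Condition (3) follows from (1) when $R\supseteq\mathbb Q$, by Hironaka's theorem (see \cite{Te}), and when $d\le3$, by Cossart and Piltant \cite{CP}. All three conditions pass to localizations. We write $J$ for the radical ideal defining the singular locus. Thus $J\ne0$, and $J=R$ if and only if $R$ is regular.
\end{chunk}

\begin{chunk}\label{bounded}
\textbf{Bounded torsion.} Let $c$ be a positive integer. Let $G$ be a complex of finite free $R$-modules with $G_i=0$ for $i<0$ and $\hh_i(G\otimes_RQ)=0$ for $1\le i\le d$. We say that $G$ is \emph{$c$-bounded} if
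\[
J^c\cdot\tp V{\hh_i(G\otimes_RV)}=0
\quad\text{for $0\le i\le d$ and every DVR $V$ over $R$.}
\]
A module is \emph{$c$-bounded} if its minimal free resolution is. The K\"unneth sequence over $V$ splits, so a tensor product of $c$-bounded complexes is again $c$-bounded, with the same $c$.
\end{chunk}

Our first goal is Proposition~\ref{prop:BS}. The lemma that prepares for it adapts the method by which Ma, McDonald, R.G.\ and Schwede \cite{MMRS} prove the Brian\c{c}on--Skoda theorem; in particular, the use of an exact subcomplex of the Koszul complex is taken from there. We also need the following consequence of the pseudo-rationality of regular rings \cite[\S4]{LT}; see \cite[\S3]{MMRS}. If $\pi\colon X\to Z$ is proper and birational and $Z$ is regular, then $\cO_Z\to\mathsf R\pi_*\cO_X$ has a left inverse in the derived category of $Z$.

\begin{lemma}\label{lem:factor}
Let $R$ be as in \emph{\ref{setup}} and not regular. There is an integer $s\ge1$ with the following property. Let $X\to Z$ be a proper birational morphism, with $X$ integral, such that $\cL=J\cO_X$ is invertible. Then the map $\RG(X,\cL^s)\to Q$ given by restriction to the generic point factors, in the derived category of $R$, through the inclusion $\fm\to Q$.
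\end{lemma}

\begin{proof}
Set $Y=\RG(Z,\cO_Z)$ and complete the composite $\fm\to R\to Y$ to an exact triangle
\[
\fm\lra Y\lra C\lra\fm[1]\,.
\]
The homology of $C$ is finitely generated and supported on the singular locus. Hence the minimal injective resolution of $C$ consists of $J$-power torsion modules. Truncating it and passing to a finitely generated quasi-isomorphic subcomplex, we may assume that $C$ is a complex of $R/J^a$-modules for some $a\ge1$. Let $K$ be the Koszul complex on generators $f_1,\dots,f_l$ of $J^a$. The natural map $C\to K\otimes_RC$ has a left inverse, induced by $K\to R/J^a$. Set $s=al$; this does not depend on $X$.

The sheaves $K_i\otimes_R\cL^{a(l-i)}$, for $0\le i\le l$, form a subcomplex of $K\otimes_R\cO_X$. It is exact, since locally it is the Koszul complex on generators of the unit ideal, and its term in degree zero is $\cL^s$. Therefore the composite
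\[
\RG(X,\cL^s)\xrightarrow{\ \iota\ }\RG(X,\cO_X)\lra K\otimes_R\RG(X,\cO_X)
\]
is zero. Since $C\to K\otimes_RC$ has a left inverse, naturality shows that $\gamma\iota=0$ for every morphism $\gamma\colon\RG(X,\cO_X)\to C$.

As $Z$ is regular, the map $Y\to\RG(X,\cO_X)$ has a left inverse $\sigma$. These two maps become mutually inverse isomorphisms after tensoring with $Q$, so $\sigma$ is compatible with the restriction maps to $Q$. By the previous paragraph, the composite of $\sigma\iota$ with $Y\to C$ is zero. Thus $\sigma\iota$ factors through $\fm\to Y$.
\end{proof}

\begin{proposition}\label{prop:BS}
Let $R$ and $s$ be as in Lemma~\emph{\ref{lem:factor}}. Let $G$ be a $c$-bounded complex, and set $N=\hh_0(G)$ and $h=s+cd$. If $x\in N$ satisfies
\[
x_V\in J^h\cdot\tf V{(N\otimes_RV)}\quad\text{for every DVR $V$ over $R$,}
\]
then $x\in\fm N+\tp RN$.
\end{proposition}

\begin{proof}
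We may assume $G_i=0$ for $i>d+1$. Let $X$ be the normalized blow-up of $Z$ along the product of $J$ and all the nonzero ideals of minors of the differentials $\partial_i$ of $G$. Since $R$ is excellent, $X\to Z$ is proper and birational; moreover $\dim X\le d$. Set $\cL=J\cO_X$ and $\cG=G\otimes_R\cO_X$.

Let $A$ be a local ring of $X$. A matrix over $A$ whose ideals of minors are all principal can be diagonalized: one entry divides the others, and after its row and column are cleared the remaining block has the same property. Thus, for $0\le i\le d$, the module $\coker(\partial_{i+1}\otimes_RA)$ is a direct sum of a free module and of modules $A/fA$ with $f\ne0$. Its torsion submodule is that of $\hh_i(G\otimes_RA)$. Since $G$ is $c$-bounded, $J^cV\subseteq fV$ for each localization $V$ of $A$ at a prime of height one, and normality gives $J^cA\subseteq fA$.

Let $\cN$ be the quotient of $\hh_0(\cG)$ by its torsion subsheaf, and consider the exact sequence of complexes
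\[
0\lra\cT\lra\cG\lra\cN\lra0\,.
\]
We have shown that $\cN$ is locally free and that $\cL^c$ annihilates the homology sheaves $\hh_i(\cT)$ for $0\le i\le d$. The element $x$ defines a global section $\bar x$ of $\cN$. By hypothesis $\bar x$ lies in $\cL^h\cN$ at each point of codimension one, and hence everywhere, as $X$ is normal.

For each integer $j$, the hypercohomology spectral sequence gives a natural filtration of $\hh^1(X,\cL^j\otimes\cT)$ whose $d$ factors are subquotients of
\[
\hh^{i+1}(X,\cL^j\otimes\hh_i(\cT))\quad\text{for } 0\le i\le d-1\,.
\]
The inclusion $\cL^j\subseteq\cL^{j-c}$ induces zero on each of these groups. Composing $d$ such inclusions, as in \cite[Lemma 3.2]{Bh}, we see that the map
\[
\hh^1(X,\cL^h\otimes\cT)\lra\hh^1(X,\cL^s\otimes\cT)
\]
is zero. Consequently $\bar x$, viewed as a section of $\cL^s\cN$, lifts to an element of
\[
\hh^0(X,\cL^s\otimes\cG)=\hh_0\big(G\otimes_R\RG(X,\cL^s)\big)\,.
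\]
The image of this element in $\hh_0(G\otimes_RQ)=N\otimes_RQ$ is $x\otimes1$. By Lemma~\ref{lem:factor}, that image comes from $\hh_0(G\otimes_R\fm)=N\otimes_R\fm$. So $x$ differs from an element of $\fm N$ by a torsion element.
\end{proof}

Next we find minimal generators to which the proposition applies. In a local ring of dimension at most one there is a common bound on the numbers of generators of all ideals; see \cite[Chapter 3]{Sa}. This is how condition \ref{setup}(2) enters.

\begin{lemma}\label{lem:element}
Let $R$ be as in \emph{\ref{setup}} and not regular. Fix $c$, and choose $g$ such that each ideal of $R/J^{c+1}$ is generated by $g$ elements. If $M$ is $c$-bounded and not free, then for some $j$ with $1\le j\le g^2$ there is an element $x\in\otimes^j_RM$ such that $x\notin\fm(\otimes^j_RM)$ and
\[
x_V\in J\cdot\tf V{\big((\otimes^j_RM)\otimes_RV\big)}\quad\text{for every DVR $V$ over $R$.}
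\]
\end{lemma}

\begin{proof}
Let $I$ be the ideal generated by the entries of a minimal presentation matrix of $M$. It is nonzero because $M$ is not free. For each DVR $V$ over $R$, the Smith normal form of that matrix shows that $V/IV$ is a direct summand of $\tp V{(M\otimes_RV)}$. Hence
\begin{equation}\label{eq:entries}
J^cV\subseteq IV\,.
\end{equation}
Taking $V$ to dominate $R$, we get $I\not\subseteq J^{c+1}$. Choose columns $\rho_1,\dots,\rho_p$ of the matrix, with $1\le p\le g$, that are nonzero modulo $J^{c+1}$ and whose entries generate $I$ modulo $J^{c+1}$.

Fix $i$. Modulo $J^{c+1}$, the entries of $\rho_i$ are linear combinations of some of them, say $a_1,\dots,a_q$, with $1\le q\le g$. Collecting terms in the relation $\rho_i$, we find elements $m_1,\dots,m_q$ that are part of a minimal generating set of $M$ and satisfy
\[
a_1m_1+\dots+a_qm_q\in J^{c+1}M\,.
\]
Set $\tau_i=\tau(\ul m)$. By \ref{recall}(2), this element is not in $\fm(\otimes^q_RM)$. By \ref{recall}(1), applied to $M/J^{c+1}M$, each entry of $\rho_i$ multiplies $\tau_i$ into $J^{c+1}(\otimes^q_RM)$.

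The element $x=\tau_1\otimes\dots\otimes\tau_p$ lies in $\otimes^j_RM$ for some $j\le g^2$. It is nonzero modulo $\fm$, and $Ix\subseteq J^{c+1}(\otimes^j_RM)$. By \eqref{eq:entries},
\[
J^cx_V\subseteq J^{c+1}\cdot\tf V{\big((\otimes^j_RM)\otimes_RV\big)}\,.
\]
It remains to cancel a generator of the nonzero principal ideal $J^cV$.
\end{proof}

\begin{theorem}\label{thm:bounded}
Let $R$ be as in \emph{\ref{setup}}. For each $c$ there is an integer $b$ with the following property: if $M$ is $c$-bounded and not free, $N\ne0$ and $n\ge b$, then some minimal generator of $(\otimes^n_RM)\otimes_RN$ is a torsion element.
\end{theorem}

\begin{proof}
Suppose first that $R$ is regular, so that $J=R$. If $M$ is $c$-bounded, then $M\otimes_RV$ is free for a DVR $V$ dominating $R$. The minimal number of generators of $M$ then equals its rank, so $M$ is free and there is nothing to prove.

Otherwise, take $h$ from Proposition~\ref{prop:BS} and $g$ from Lemma~\ref{lem:element}, and set $b=g^2h$. Let $x\in\otimes^j_RM$ be the element provided by Lemma~\ref{lem:element}, and let $y$ be its $h$-th tensor power, an element of $L=\otimes^{jh}_RM$. Then $y\notin\fm L$, and $y_V\in J^h\cdot\tf V{(L\otimes_RV)}$ for every DVR $V$ over $R$.

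Let $F$ be the minimal free resolution of $M$. By \ref{bounded}, the complex $\otimes^{jh}_RF$ is $c$-bounded, and its homology in degree zero is $L$. Proposition~\ref{prop:BS} gives $y\in\fm L+\tp RL$, so $L$ has a torsion element outside $\fm L$. Since $jh\le b\le n$, we can tensor this element with a minimal generator of $(\otimes^{n-jh}_RM)\otimes_RN$ to get the element we want.
\end{proof}

\section{Depth and uniform exponents}
\label{sec:depth}

To pass from depth to the condition in \ref{bounded}, we use uniform annihilators of cohomology. Dey, Lank and Takahashi \cite{DLT} proved that the module category of a quasi-excellent ring of finite dimension has a strong generator. Combined with a theorem of Iyengar and Takahashi \cite[Theorem 4.3]{IT}, this gives positive integers $a$ and $e$ such that
\[
J^a\cdot\Ext^i_R(M,N)=0\quad\text{for all $i\ge e$ and all finitely generated $M$ and $N$.}
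\]
A well-known argument with the dualizing complex lowers the range of $i$.

\begin{lemma}\label{lem:ann}
Let $R$ be as in \emph{\ref{setup}}. There is an integer $c\ge1$ such that, for every $M\ne0$ and every $i>d-\depth M$, multiplication by any element of $J^c$ on the syzygy module $\Omega^{i-1}M$ factors through a finite free module. In particular, $J^c\cdot\Tor^R_i(M,L)=0$ for such $i$ and for every $R$-module $L$, finitely generated or not.
\end{lemma}

\begin{proof}
Let $D$ be a dualizing complex for the completion $\widehat R$, shifted so that $\Ext^i_{\widehat R}(\widehat M,D)$ is the Matlis dual of $\hh^{d-i}_\fm(M)$. This module vanishes for $i>d-\depth M$. Since $R$ is an excellent domain, $\widehat R$ is equidimensional and is regular at each prime $\fp$ not containing $J$. Thus $D_\fp\simeq\widehat R_\fp$ at those primes. The composites $\widehat R\to D\to\widehat R$ in the derived category generate an ideal whose formation commutes with localization, so this ideal contains $J^{a'}$ for some $a'$. It follows that
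\[
J^{a'}\cdot\Ext^i_R(M,R)=0\quad\text{for } i>d-\depth M\,.
\]
For each finitely generated $N$ there is a finite free module $P$ and an exact sequence
\[
\Ext^i_R(M,P)\lra\Ext^i_R(M,N)\lra\Ext^{i+1}_R(M,\Omega N)\,.
\]
Set $c=a+a'e$. Descending induction on $i$, starting from $e$, shows that $J^c$ annihilates $\Ext^i_R(M,N)$ for all $i>d-\depth M$. Now take $N=\Omega^iM$. Each element of $J^c$ kills the class of the extension that presents $\Omega^{i-1}M$ as a quotient of a finite free module, and so its action on $\Omega^{i-1}M$ lifts to that free module.
\end{proof}

\begin{theorem}\label{thm:main}
Let $R$ be as in \emph{\ref{setup}}. There is an integer $b$ such that, for every non-free module $M$ with $\depth M\ge d-1$ and every $N\ne0$,
\[
\tp R{\big((\otimes^n_RM)\otimes_RN\big)}\ne0\quad\text{for all } n\ge b\,.
\]
\end{theorem}

\begin{proof}
Take $c$ from Lemma~\ref{lem:ann}, and let $b\ge d$ satisfy Theorem~\ref{thm:bounded} for this $c$. By Theorem~\ref{thm:deform}, we may assume that $\Ext^1_R(M,R)\to\Ext^1_R(M,V)$ is zero for every DVR $V$ over $R$. It suffices to prove that $M$ is then $c$-bounded. Fix $V$.

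For $i\ge1$, the module $\Tor^R_i(M,V)$ is a quotient of $\Tor^R_{i+1}(M,Q/V)$, so $J^c$ annihilates it, by Lemma~\ref{lem:ann}.

For $i=0$, let $F$ be the minimal free resolution of $M$, and let $f\in J^c$. By Lemma~\ref{lem:ann}, multiplication by $f$ on $\Omega M$ factors through a finite free module. Hence, for each linear map $\eta\colon\Omega M\to V$, the map $f\eta$ is a $V$-linear combination of maps $\Omega M\to R$. Each of these extends to a map $F_0\to V$, by our assumption, and so does $f\eta$. Thus $J^c$ annihilates
\[
\Ext^1_R(M,V)=\hh^1\big(\Hom_V(F\otimes_RV,V)\big)\,.
\]
By the universal coefficient theorem, this module contains $\Ext^1_V(M\otimes_RV,V)$, which is isomorphic to $\tp V{(M\otimes_RV)}$.
\end{proof}

\begin{corollary}\label{cor:low}
Let $R$ be an excellent local domain. In each of the following cases there is an integer $b$, depending only on $R$, such that $M$ is free whenever $\otimes^n_RM$ is torsion-free for some $n\ge b$:
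\begin{enumerate}[\quad\rm(1)]
\item $R$ is normal of dimension three and $M$ is reflexive;
\item $R$ has dimension at most two and $M$ is arbitrary.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $R$ satisfies \ref{setup}, and we may assume $M\ne0$. In case (1) we have $\depth M\ge2$, so Theorem~\ref{thm:main} applies. In case (2), the surjection $\otimes^n_RM\to\otimes^n_R(\tf RM)$ has a torsion kernel, so it is bijective. Theorem~\ref{thm:main} shows that $\tf RM$ is free. The bijection also shows that $M$ and $\tf RM$ need the same number of generators, so $M=\tf RM$.
\end{proof}

The exponent must depend on more than the dimension, even for rational surface singularities:

\begin{example}\label{ex:veronese}
Fix $a\ge1$ and let $S$ be a polynomial ring in two variables over a field. Let $T$ be the cokernel of the map $S(-a)\to S^{a+1}$ given by the monomials of degree $a$. Let $R$ and $M$ be the parts of $S$ and $T$ in degrees divisible by $2a$. Then $M$ has rank $a$ and needs $a+1$ generators. Comparing presentations shows that $\otimes^n_RM$ is the part of $\otimes^n_ST$ in degrees divisible by $2a$. We claim that it is torsion-free for $n\le a$, so that $b>a$ for the local ring of $R$ at its vertex.

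The sheaf of $T$ on $\mathbb P^1$ is $\cE\cong\cO(1)^a$. It suffices to show that
\[
(\otimes^n_ST)_j\lra\hh^0\big((\otimes^n\cE)(j)\big)
\]
is injective for $j=0$ and for $j\ge2a$. For $j\ge2a$, the $n$-th tensor power of the complex $\cO(-a)\to\cO^{a+1}$ resolves $\otimes^n\cE$. The kernel of its first differential is a quotient of a sum of copies of $\cO(-2a)$, so it has no first cohomology in twist $j$; injectivity follows. For $j=0$, note that the map $\hh^0(\otimes^i\cE)^{a+1}\to\hh^0(\otimes^{i+1}\cE)$ has kernel $\hh^0((\otimes^i\cE)(-a))$, which vanishes for $i<a$.
\end{example}

\subsection*{Modules of smaller depth}
For an arbitrary module that is locally free on the punctured spectrum, the same tools force a drop in depth within a bounded number of steps.

\begin{theorem}\label{thm:half}
Let $R$ be as in \emph{\ref{setup}}. There is an integer $b$ with the following property. Let $M$ be a non-free module that is locally free on the punctured spectrum, and assume that
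\[
\depth M+\depth(\otimes^j_RM)\ge d\quad\text{for } j=1,\dots,d\,.
\]
Then $(\otimes^n_RM)\otimes_RN$ has nonzero torsion for every $n\ge b$ and every $N\ne0$.
\end{theorem}

\begin{proof}
Take $c$ from Lemma~\ref{lem:ann}, and set $c_1=c(d+1)$ and $c_2=c+c_1d(d+1)^2$. By Theorem~\ref{thm:bounded}, it suffices to prove that $M$ is $c_2$-bounded. Write $M_j=\otimes^j_RM$, and let $F$ be the minimal free resolution of $M$.

Fix $j$ with $1\le j\le d$. The modules $\Tor^R_i(M,M_j)$ have finite length for $i\ge1$, so they coincide with $\hh^{-i}_\fm(F\otimes_RM_j)$. Consider the spectral sequence
\[
\Tor^R_p\big(M,\hh^q_\fm(M_j)\big)\Longrightarrow\hh^{q-p}_\fm(F\otimes_RM_j)\,.
\]
A nonzero term with $p-q=i\ge1$ has $\depth M_j\le q\le d$, and hence $p>d-\depth M$. Lemma~\ref{lem:ann} applies to each such term, and so
\begin{equation}\label{eq:tor}
J^{c_1}\cdot\Tor^R_i(M,M_j)=0\quad\text{for } i\ge1 \text{ and } 1\le j\le d\,.
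\end{equation}

The augmentation $\otimes^{d+1}_RF\to M_{d+1}$ is the composite of the quasi-isomorphism $\otimes^{d+1}_RF\to(\otimes^d_RF)\otimes_RM_1$ and the maps
\[
(\otimes^{d-j}_RF)\otimes_R(F\otimes_RM_j)\lra(\otimes^{d-j}_RF)\otimes_RM_{j+1}\quad\text{for } j=1,\dots,d\,.
\]
The kernel of the $j$-th map is $(\otimes^{d-j}_RF)\otimes_RE_j$, where $E_j$ is the kernel of $F\otimes_RM_j\to M_{j+1}$. The homology of $E_j$ lies in positive degrees and is killed by $J^{c_1}$, by \eqref{eq:tor}. Let $L$ be any $R$-module. Filtering $E_j$ by its truncations, we see that $J^{c_1l}$ annihilates
\[
\hh_l\big(((\otimes^{d-j}_RF)\otimes_RE_j)\lotimes_RL\big)\quad\text{for each } l\ge1\,.
\]
Therefore $J^{c_1dl}$ annihilates the kernel of the map
\[
\hh_l\big((\otimes^{d+1}_RF)\otimes_RL\big)\lra\Tor^R_l(M_{d+1},L)\,.
\]
When $l>d$ the target is killed by $J^c$, by Lemma~\ref{lem:ann}. We conclude that
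\begin{equation}\label{eq:power}
J^{c_2}\cdot\hh_l\big((\otimes^{d+1}_RF)\otimes_RL\big)=0\quad\text{for } d<l\le(d+1)^2\,.
\end{equation}

Now let $V$ be a DVR over $R$, and let $L=V/fV$ be a nonzero cyclic summand of $\tp V{\hh_i(F\otimes_RV)}$, where $0\le i\le d$. Then $F\otimes_RV$ has a direct summand $V\xrightarrow{\,f\,}V$ in degrees $i+1$ and $i$. So $L$, placed in degree $i+1$, is a direct summand of the complex $F\otimes_RL$. Taking tensor powers over the ring $L$, we find that $L$, placed in degree $l=(i+1)(d+1)$, is a direct summand of $(\otimes^{d+1}_RF)\otimes_RL$. By \eqref{eq:power}, we get $J^{c_2}L=0$, as required.
\end{proof}

Thus, after enlarging $b$ so that $b\ge d$, every non-free module $M$ that is locally free on the punctured spectrum satisfies
\[
\min_{1\le n\le b}\depth(\otimes^n_RM)\le\max\{0,\ d-1-\depth M\}\,.
\]
The assumption on the punctured spectrum can be traded for Serre's conditions. We say that $M$ satisfies $(S_l)$ if $\depth_{R_\fp}M_\fp\ge\min\{l,\dim R_\fp\}$ for each prime $\fp$.

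\begin{corollary}\label{cor:serre}
Let $R$ be as in \emph{\ref{setup}}. There is an integer $b$ such that $M$ is free whenever $\otimes^n_RM$ satisfies $(S_{\lceil d/2\rceil})$ for $n=1,\dots,b$. In particular, if $R$ is also normal and $d\le4$, then $M$ is free whenever its first $b$ tensor powers are reflexive.
\end{corollary}

\begin{proof}
By \ref{setup}(2), there are only finitely many primes $\fp$ for which $R_\fp$ is singular. Choose $b\ge d$ that satisfies Theorem~\ref{thm:half} for each of these localizations.

Suppose that $M$ satisfies the hypothesis and is not free. Let $\fp$ be minimal among the primes at which $M$ is not free. Then $\fp\ne0$, and $M_\fp$ is locally free on the punctured spectrum of $R_\fp$. Its first $b$ tensor powers are torsion-free and have depth at least $\frac12\dim R_\fp$. If $R_\fp$ is singular, this contradicts Theorem~\ref{thm:half}. If $R_\fp$ is regular, it contradicts the theorem of Auslander and Lichtenbaum. The last assertion holds because reflexive modules over a normal domain satisfy $(S_2)$.
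\end{proof}

For an excellent normal domain of dimension three, Corollary~\ref{cor:low} and its proof reduce \cite[Question 2.12]{CIPW} to the following case, which the methods of this paper do not decide.

\begin{question}
Let $R$ be an excellent normal local domain of dimension three. Is there an integer $b$ such that $\otimes^n_RM$ has nonzero torsion for all $n\ge b$ and all torsion-free modules $M$ of depth one?
\end{question}

\end{document}
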